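\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\VN}{\operatorname{VN}}

\title{An elementary obstruction to approximate indicators \\
for the diagonal of $\SL(3,\C) \times \SL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aristov, Runde, and Spronk that the diagonal
subgroup of $\SL(3,\C) \times \SL(3,\C)$ has no approximate indicator. The proof rests on
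one explicit inequality in the Fourier--Stieltjes algebra, and its only tool is the spectral
theorem for $\R^2$. It excludes every bounded net that converges even pointwise to the
indicator function of the diagonal. As a supplement, we recover the result of Crann and
Tanko that $A(\SL(3,\C))$ is not operator biflat.
\end{abstract}

{\small
\noindent\textit{Keywords}: approximate indicator, Fourier--Stieltjes algebra, spectral
measure, operator biflatness.

\smallskip
\noindent\textit{Mathematics Subject Classification}: 43A30 (primary), 22D10, 22D25, 46L07.
\par}

\section*{Introduction}

By a theorem of Z.-J.\ Ruan (\cite{Rua}), the Fourier algebra $A(G)$ of a locally compact
group $G$ is operator amenable precisely when $G$ is amenable. To study the weaker property
of operator biflatness, O.\ Yu.\ Aristov, V.\ Runde, and N.\ Spronk introduced approximate
indicators for closed subgroups (\cite{ARS}). They observed that an approximate indicator
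for the diagonal $G_\Delta = \{ (x,x) : x \in G \}$ of $G \times G$ makes $A(G)$ operator
biflat, and they constructed one for a class of groups that contains the amenable and the
discrete ones. Their main theorem (\cite[Theorem 4.5]{ARS}) states that there is none for
$G = \SL(3,\C)$.

We know of two earlier routes to this theorem. The one in \cite{ARS} first replaces the
approximate indicator by a positive definite one. It then uses that $G$ is of type I, that
$G$ has Kazhdan's property $(T)$, and Bekka's theory of amenable representations
(\cite{Bek}). The first step comes from \cite[Theorem 3.7]{ARS}, in whose proof a gap was
later found (see \cite{ARST} and the account in the introduction of \cite{Tan}). The other
route is due to J.\ Crann and Z.\ Tanko (\cite[Section 3]{CT}), who proved much more: no
non-amenable, almost connected group has an operator biflat Fourier algebra. They combine
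the homology of operator modules with the injectivity of the group von Neumann algebra of
such a group, which goes back to Connes (\cite{Con}), and with the theorem of
Christensen--Sinclair and Pisier on completely bounded projections onto von Neumann
algebras (\cite{CS}, \cite{Pis}).

The proof in this note uses none of these results. We write down matrices
$h_1, h_2, \ldots$ and $u \neq e$ in $G = \SL(3,\C)$ such that
\[
  \sum_{k=1}^\infty | f(h_k,h_k) - f(h_k u,h_k) |^2 \leq 16 \, \| f \|^2
  \qquad (f \in B(G \times G)).
\]
Along an approximate indicator for $G_\Delta$, every term on the left would tend to $1$,
while the right hand side would stay bounded.

Two classical ideas lie behind the inequality. Restricting a representation to $\R^2$ and
letting $2 \times 2$ matrices move its spectrum is Kazhdan's idea (\cite{Kaz}); explicit
regions of the plane were used for this purpose by Burger and by Shalom (\cite{Bur},
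\cite{Sha}; see also \cite{BHV}). Estimating a family of unitaries by means of mutually
orthogonal projections is the method of Powers (\cite{Pow}), which we use in the $\ell^2$
form of Bekka, Cowling, and de la Harpe (\cite{BCH}). Our contribution is to apply them to
the differences above. The resulting estimate holds for all coefficient functions, so that
no reduction to positive definite functions is needed. What we use of both ideas is proved
below.

The proof of the main theorem occupies Sections 1 to 3. Section 4 is a supplement on
operator biflatness.

\section{Approximate indicators and pointwise convergence}

All representations are unitary and strongly continuous. For a locally compact group $G$,
the Fourier--Stieltjes algebra $B(G)$ consists of the functions
$f = \langle \pi(\cdot)\xi, \eta \rangle$, where $\pi$ is a representation of $G$, and
$\| f \|$ is the infimum of $\| \xi \| \| \eta \|$ over all such expressions (\cite{Eym}).
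This norm dominates the supremum norm, and composing $f$ with a continuous homomorphism
does not increase it. The coefficient functions of the left regular representation
$\lambda$ form the closed ideal $A(G)$ of $B(G)$.

\begin{definition}[{\cite[Definition 2.1]{ARS}}] \label{def}
An \emph{approximate indicator} for a closed subgroup $H$ of $G$ is a bounded net
$(f_\alpha)_\alpha$ in $B(G)$ such that
\begin{enumerate}
\item[(a)] $\| g \, (f_\alpha|_H) - g \| \to 0$ whenever $g \in A(H)$, and
\item[(b)] $\| g f_\alpha \| \to 0$ whenever $g \in A(G)$ vanishes on $H$.
\end{enumerate}
\end{definition}

Apart from boundedness, we only use the following well-known consequence of the definition.

\begin{lemma} \label{pointwise}
An approximate indicator for $H$ converges pointwise to the indicator function $\chi_H$.
\end{lemma}

\begin{proof}
Let $x \in G \setminus H$, and choose a compact neighborhood $V$ of $e$ such that
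$xVV^{-1}$ does not meet $H$. The function
$g = \langle \lambda(\cdot) \chi_V, \chi_{xV} \rangle \in A(G)$ vanishes on $H$ but not at
$x$, so (b) gives $f_\alpha(x) \to 0$. For $x \in H$, the same formula on the group $H$
gives $g \in A(H)$ with $g(x) \neq 0$, so (a) gives $f_\alpha(x) \to 1$.
\end{proof}

\section{An inequality in the Fourier--Stieltjes algebra}

We need the spectral theorem for $\R^2$ (\cite[Theorem D.3.1]{BHV}): for each
representation $\sigma$ of $\R^2$, there is a unique projection valued measure $E$ on the
Borel sets of $\R^2$ such that
\[
  \sigma(v) = \int_{\R^2} e^{ivz} \, dE(z) \qquad (v \in \R^2),
\]
and its values lie in $\sigma(\R^2)''$. Here $v$ is a row vector and $z$ is a column vector.

Consider the closed subgroup
\[
  L := \left\{ \begin{bmatrix} h & 0 \\ v & 1 \end{bmatrix} :
  h \in \SL(2,\Z), \ v \in \R^2 \right\}
\]
of $\SL(3,\C)$. We identify $\SL(2,\Z)$ with the subgroup given by $v = 0$. The elements
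with $h = I$ are denoted by $u_v$; they form a subgroup $N \cong \R^2$, and
\begin{equation} \label{conj}
  h u_v h^{-1} = u_{vh^{-1}} \qquad (h \in \SL(2,\Z), \ v \in \R^2).
\end{equation}
Let
\[
  h_k := \begin{bmatrix} 3k & -9k^2-1 \\ 1 & -3k \end{bmatrix} \in \SL(2,\Z)
  \qquad (k = 1, 2, \ldots).
\]

\begin{lemma} \label{split}
Let $\pi$ be a representation of $L$. Then there are mutually orthogonal projections
$P_1, P_2, \ldots$ in $\pi(N)''$ such that
\begin{equation} \label{twoterms}
  \pi(h_k) \zeta = \pi(h_k) P_k \zeta + P_k \pi(h_k) (1 - P_k) \zeta
\end{equation}
for every $k$ and every vector $\zeta$ orthogonal to the $N$-fixed vectors.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $v \mapsto \pi(u_v)$, and let $h \in \SL(2,\Z)$. By
\eqref{conj}, both $S \mapsto \pi(h) E(S) \pi(h)^{-1}$ and $S \mapsto E(hS)$ are spectral
measures of $v \mapsto \pi(u_{vh^{-1}})$. By uniqueness,
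\begin{equation} \label{cov}
  \pi(h) E(S) = E(hS) \pi(h) \qquad (S \subset \R^2 \text{ Borel}).
\end{equation}

Write $s,t$ for the coordinates of $z$. For each $k$, the punctured plane is the disjoint
union of
\[
  S_k := \{ z \neq 0 : |s - 3kt| \leq |t| \} \qquad\text{and}\qquad
  T_k := \{ z : |s - 3kt| > |t| \}.
\]
On $S_k$ we have $t \neq 0$ and $s/t \in [3k-1,3k+1]$. The sets $S_k$ are therefore
pairwise disjoint, and the projections $P_k := E(S_k)$ are mutually orthogonal. The
coordinates $s',t'$ of $h_k z$ satisfy
\[
  s' - 3kt' = -t \qquad\text{and}\qquad t' = s - 3kt,
\]
so that $h_k T_k \subset S_k$.

The range of $E(\{0\})$ consists of $N$-fixed vectors. Hence $E(\{0\}) \zeta = 0$, that is,
$(1 - P_k) \zeta = E(T_k) \zeta$. By \eqref{cov}, the vector
\[
  \pi(h_k)(1 - P_k) \zeta = E(h_k T_k) \pi(h_k) \zeta
\]
lies in the range of $P_k$, which proves \eqref{twoterms}.
\end{proof}

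\begin{proposition} \label{ineq}
For all $f \in B(L)$ and $u \in N$,
\[
  \sum_{k=1}^\infty | f(h_k) - f(h_k u) |^2 \leq 16 \, \| f \|^2 .
\]
\end{proposition}

\begin{proof}
Write $f = \langle \pi(\cdot) \xi, \eta \rangle$, and put $\zeta := \xi - \pi(u) \xi$. Then
$\| \zeta \| \leq 2 \| \xi \|$, and $\zeta$ is orthogonal to every vector fixed by the
unitary $\pi(u)$. By Lemma \ref{split},
\[
  | f(h_k) - f(h_k u) | = | \langle \pi(h_k) \zeta, \eta \rangle |
  \leq \| P_k \zeta \| \| \eta \| + \| \zeta \| \| P_k \eta \| .
\]
Since the $P_k$ are mutually orthogonal, the sequence on the right has $\ell^2$-norm at
most $2 \| \zeta \| \| \eta \| \leq 4 \| \xi \| \| \eta \|$. Take the infimum over all ways
of writing $f$.
\end{proof}

\section{Non-existence of approximate indicators}

The inequality passes to any group that receives a homomorphism from $L$.

\begin{proposition} \label{criterion}
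Let $H$ be a closed subgroup of a locally compact group $G$, and let
$\theta \colon L \to G$ be a continuous homomorphism with $\theta(\SL(2,\Z)) \subset H$ and
$\theta(N) \not\subset H$. Then no bounded net in $B(G)$ converges pointwise to $\chi_H$.
In particular, $H$ has no approximate indicator.
\end{proposition}

\begin{proof}
Choose $u \in N$ with $\theta(u) \notin H$. Then $\theta(h_k) \in H$ and
$\theta(h_k u) \notin H$ for all $k$. If $f_\alpha \to \chi_H$ pointwise and
$\| f_\alpha \| \leq C$ for all $\alpha$, then Proposition \ref{ineq}, applied to
$f_\alpha \circ \theta$, gives
\[
  n = \lim_\alpha \sum_{k=1}^n | f_\alpha(\theta(h_k)) - f_\alpha(\theta(h_k u)) |^2
  \leq 16 \, C^2
\]
for every $n$, which is absurd. The last assertion follows from Lemma \ref{pointwise}.
\end{proof}

With the inclusion $L \subset \SL(3,\C)$ as $\theta$, this gives
\cite[Corollary 4.4]{ARS}:

\begin{corollary}
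The copy of $\SL(2,\C)$ in the upper left corner of $\SL(3,\C)$ has no approximate
indicator.
\end{corollary}

A second choice of $\theta$ gives the main theorem.

\begin{theorem} \label{main}
For $G = \SL(3,\C)$, no bounded net in $B(G \times G)$ converges pointwise to
$\chi_{G_\Delta}$. In particular, $G_\Delta$ has no approximate indicator.
\end{theorem}

\begin{proof}
The map
\[
  \theta \colon L \to G \times G, \quad
  \begin{bmatrix} h & 0 \\ v & 1 \end{bmatrix} \mapsto
  \left( \begin{bmatrix} h & 0 \\ v & 1 \end{bmatrix},
         \begin{bmatrix} h & 0 \\ 0 & 1 \end{bmatrix} \right)
\]
is a continuous homomorphism, and its value lies in $G_\Delta$ exactly when $v = 0$. Apply
Proposition \ref{criterion}.
\end{proof}

\begin{remarks} \leavevmode
\begin{enumerate}
\item The same proof works for every locally compact group into which $L$ embeds
continuously, for instance for $\SL(n,\R)$ and $\SL(n,\C)$ with $n \geq 3$.
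\item Although Proposition \ref{ineq} involves only countably many group elements, the
topology of $L$ matters: $\chi_{\SL(2,\Z)}$ is positive definite on the discrete group
underlying $L$ and violates the inequality. Continuity along $N$ is what places the
spectral measure on the plane, where the sectors $S_k$ are available.
\end{enumerate}
\end{remarks}

\section{Failure of operator biflatness}

Nothing in this section is needed for Theorem \ref{main}. We include it because
Lemma \ref{split} also yields, for $\SL(3,\C)$, the conclusion reached by Crann and Tanko.

The dual of $A(G)$ is $\VN(G) = \lambda(G)''$, with $\langle \lambda(x), f \rangle = f(x)$,
and $A(G)$ acts on it by $\langle f \cdot R, g \rangle = \langle R, gf \rangle$. Acting on
either tensor factor makes $\VN(G) \bar{\otimes} \VN(G)$ an $A(G)$-bimodule. Operator
biflatness of $A(G)$ means that the adjoint of multiplication, which sends $\lambda(x)$ to
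$\lambda(x) \otimes \lambda(x)$, has a left inverse
\[
  \Phi \colon \VN(G) \bar{\otimes} \VN(G) \to \VN(G)
\]
that is a completely bounded bimodule homomorphism (see \cite[Section 2]{Tan}).

\begin{theorem}[{\cite[Section 3]{CT}}] \label{notbiflat}
For $G = \SL(3,\C)$, the algebra $A(G)$ is not operator biflat.
\end{theorem}

\begin{proof}
Assume that $\Phi$ exists. Let $T \in \VN(G)$, let $x \in G$, and put
$R := \Phi(T \otimes \lambda(x))$. The module property in the second factor gives
$f \cdot R = f(x) R$ for $f \in A(G)$. Fixing $g \in A(G)$ with $g(x) = 1$, we obtain
\[
  \langle R, f \rangle = \langle g \cdot R, f \rangle = \langle f \cdot R, g \rangle
  = f(x) \langle R, g \rangle \qquad (f \in A(G)).
\]
Thus $\Phi(T \otimes \lambda(x))$ is always a scalar multiple of $\lambda(x)$.

The coefficient functions of $\lambda$ vanish at infinity, and $N$ is closed and not
compact, so $\lambda$ has no non-zero $N$-fixed vector. Lemma \ref{split} for $\lambda|_L$
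therefore gives $\lambda(h_k) = X_k + Y_k$, where
\[
  X_k := \lambda(h_k) P_k \qquad\text{and}\qquad Y_k := P_k \lambda(h_k) (1 - P_k)
\]
lie in $\VN(G)$. Define scalars $a_k$ and $b_k$ by
\[
  \Phi(X_k \otimes \lambda(h_k)) = a_k \lambda(h_k) \qquad\text{and}\qquad
  \Phi(Y_k \otimes \lambda(h_k)) = b_k \lambda(h_k).
\]
As $\Phi(\lambda(h_k) \otimes \lambda(h_k)) = \lambda(h_k)$, we have $a_k + b_k = 1$.

Since $X_k^\ast X_k = P_k$ and $Y_k Y_k^\ast \leq P_k$, the column
$(X_k \otimes \lambda(h_k))_{k \leq n}$ and the row $(Y_k \otimes \lambda(h_k))_{k \leq n}$
have norm at most one. Their images under $\Phi$ have norms
$(\sum_{k \leq n} |a_k|^2)^{1/2}$ and $(\sum_{k \leq n} |b_k|^2)^{1/2}$. Hence
\[
  \sqrt{n} = \Big( \sum_{k=1}^n |a_k + b_k|^2 \Big)^{1/2} \leq 2 \| \Phi \|_{\mathrm{cb}}
\]
for every $n$, a contradiction.
\end{proof}

\begin{remark}
The first step of this proof is standard and is used, with $x = e$, in \cite{CT}. Splitting
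a family of unitaries into a bounded row and a bounded column is a device familiar from the
work of Haagerup and Pisier (\cite{HP}). Our argument needs a copy of $L$, so it does not
reach all the groups treated in \cite{CT}; it says nothing about $\SL(2,\R)$, for example.
\end{remark}

\end{document}
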